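\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,booktabs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem*{runningexample}{Running Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cp}[2]{\langle #1,#2\rangle}
\newcommand{\cond}[1]{\textup{(\textbf{#1})}}

\begin{document}

\title[The standard basis of morphisms for a gentle algebra]
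{A short proof of the basis theorem for morphisms in the bounded
derived category of a gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arnesen, Laking and Pauksztello
that graph maps, quasi-graph maps and singleton maps form a basis of the
morphisms between string and band complexes over a gentle algebra. The
proof reduces to one complex of dimension at most four and one
bidiagonal system of linear equations.
\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section*{Introduction}

A morphism in a derived category is usually hard to get hold of: even
after passing to projective resolutions, one has to decide which chain
maps are homotopic. Gentle algebras form one of the few large classes of
algebras for which this can be done completely. The answer is now a
basic tool, underlying for instance the calculus of mapping cones in
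\cite{CPS} and the surface model in \cite{OPS}. The aim of this article
is to derive it by a short and uniform calculation.

\subsubsection*{Main results}

Let $\Lambda$ be a gentle algebra, and write $\Sigma$ for the shift of
$\sD^b(\Lambda)$. By work of Bekkert and Merklen \cite{BM}, the
indecomposable objects are complexes encoded by words, called homotopy
strings and homotopy bands. We reprove the following theorem of Arnesen,
Laking and Pauksztello \cite[Theorem 3.15]{ALP}.

\begin{introtheorem}\label{thm:A}
Let each of $X$ and $Y$ be a finite or infinite string complex or a
one-dimensional band complex. Then $\Hom_{\sD^b(\Lambda)}(X,Y)$ has a
basis consisting of
\begin{itemize}
\item the \textbf{graph maps} $X\to Y$;
\item one representative, chosen arbitrarily, of each
\textbf{quasi-graph map} from $X$ to $\Sigma^{-1}Y$;
\item the \textbf{singleton maps} $X\to Y$, single and double.
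\end{itemize}
\end{introtheorem}

The precise statement is Theorem~\ref{thm:main}. To prove it, we regard
each homotopy letter as an interval in an ordered set, and each end of a
string as an unbounded interval. A letter $(a,b)$ of $X$ and a letter
$(c,d)$ of $Y$ span a subcomplex of the Hom complex of dimension at most
four. This subcomplex has non-zero cohomology exactly when
\[
c\le a<d\le b\qquad\text{or}\qquad a<c\le b<d .
\]
Strict inequalities give the singleton maps. Equalities occur along the
overlaps of the two words, and each overlap gives a bidiagonal matrix.
Graph maps come from the kernels of these matrices, and quasi-graph maps
from their cokernels.

With matrices in place of scalars, the same calculation gives the second
main theorem of \cite{ALP}, including its exceptional cases.

\begin{introtheorem}\label{thm:B}
Let $X$ and $Y$ be as in Theorem~\ref{thm:A}. Let $X_r$ and $Y_{r'}$ be
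their versions of dimensions $r$ and $r'$, where a string only has
dimension one. Put $\theta=1$ if $X$ is a band complex and $Y$ is
isomorphic to $X$ or to $\Sigma X$, and $\theta=0$ otherwise. Then
\[
\dim\Hom(X_r,Y_{r'})
=rr'\bigl(\dim\Hom(X,Y)-\theta\bigr)+\theta\min\{r,r'\}.
\]
\end{introtheorem}

\subsubsection*{Context and earlier work}

The proof in \cite{ALP} first finds a basis of all chain maps. It then
follows homotopies between the basis elements by an algorithm with
several branches, and treats the singleton classes separately. None of
these steps is needed here. Our argument does borrow three ideas.
\begin{itemize}
\item The closest earlier argument is due to Zibrowius
\cite[\S4.5]{Z} and Kotelskiy, Watson and Zibrowius \cite[\S5]{KWZ}, for
complexes associated with curves on surfaces. They separate the identity
components of the Hom complex from the remaining ones, and compute the
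latter from pairs of curve segments. They then identify the result with
the Floer complex of two curves placed in a special position. Our
sequence \eqref{eq:ses} and our splitting over pairs of letters are
algebraic forms of their first two steps.
\item The description of a gentle algebra by totally ordered sets glued
in pairs of elements is that of Burban and Drozd \cite[\S2]{BD}; see also
\cite[\S1.2]{QZZ}.
\item Solving for the coefficients of a map along a graph of matched
basis elements goes back to Crawley-Boevey \cite{CB} and Krause \cite{Kr}
in the case of modules.
\end{itemize}
We also mention that Qiu, Zhang and Zhou \cite[\S6]{QZZ} use the Hom
complex to obtain a basis, indexed by intersections, for the morphisms
between perfect arc objects over a graded skew-gentle algebra.

What we add is the observation that, once the ends of strings are made
into unbounded intervals, every local configuration is an instance of
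the single complex \eqref{eq:block}. The singleton conditions and the
endpoint conditions of \cite{ALP} can then be read off from the two
chains of inequalities above. No surface, positioning of curves or count
of bigons is required, and finite strings, infinite strings and bands
are handled together. Sections~\ref{sec:prelim}--\ref{sec:maps} set up
the definitions, and the proof is in Section~\ref{sec:proof}. It uses no
earlier result on morphisms.

\section{Preliminaries and notation}\label{sec:prelim}

Let $\kk$ be an algebraically closed field; algebraic closure matters
only in Theorem~\ref{thm:BM}. We fix a finite-dimensional algebra
$\Lambda=\kk\Gamma/I$ which is \emph{gentle} \cite{AS}, that is:
\begin{enumerate}[label=(\roman*)]
\item\label{g1} no vertex is the source of three arrows or the target of
three arrows;
\item\label{g2} on each side, an arrow has non-zero product with at most
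one arrow;
\item\label{g3} on each side, an arrow has zero product with at most one
composable arrow;
\item\label{g4} $I$ is generated by paths of length two.
\end{enumerate}
We identify $\sD=\sD^b(\Lambda)$ with the homotopy category
$\sK^{-,b}(\proj\Lambda)$. Its Hom spaces are finite-dimensional.

The paths outside $I$, acting by right multiplication, form a basis of
the maps between the indecomposable projective left modules $P(x)$,
$x\in\Gamma_0$. We always regard paths as such maps and, as in
\cite{ALP}, we compose maps from left to right. The words \emph{first},
\emph{last}, \emph{into} and \emph{out of} refer to the maps.

By \ref{g2}, \ref{g4} and finite-dimensionality, each arrow occurs in
exactly one maximal non-zero path, and occurs there once. Write a
maximal path of positive length as
\[
P(x_0)\to P(x_1)\to\cdots\to P(x_l).
\]
We call its $l+1$ positions \emph{places}, and say that they lie
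\emph{over} $P(x_0),\dots,P(x_l)$, respectively. For places $a$ and $b$
we write $a<b$ if they belong to the same maximal path and $a$ comes
earlier. In that case $p_{ab}$ denotes the subpath from $a$ to $b$.

\begin{lemma}\label{lem:places}
Each non-stationary non-zero path is $p_{ab}$ for a unique pair $a<b$.
If $b$ and $c$ lie over the same projective, then
\begin{equation}\label{eq:mult}
p_{ab}\,p_{cd}=
\begin{cases}p_{ad}&\text{if }b=c,\\0&\text{otherwise.}\end{cases}
\end{equation}
At most two places lie over each $P(x)$.
\end{lemma}

\begin{proof}
A path is non-zero exactly when any two consecutive arrows in it are
consecutive in a maximal path. This gives the first two claims. Suppose
that three places lie over $P(x)$. Each has an arrow into it or out of
it, so by symmetry we may assume that two of them have arrows $\beta$ and
$\beta'$ out of them. By \ref{g1} the third has no arrow out of it, so it
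has an arrow $\alpha$ into it. Then $\alpha\beta=0=\alpha\beta'$, which
contradicts \ref{g3}.
\end{proof}

We add further places, incomparable with all others, so that
\emph{exactly two places lie over each $P(x)$}. We also adjoin a least
element $-\infty$ and a greatest element $+\infty$ to the ordered set.
These two elements are not places.

\section{String and band complexes in $\sD$}\label{sec:objects}

\subsection{Homotopy strings and bands}

We describe the complexes by their unfolded diagrams, following
\cite[\S2]{ALP}. Such a diagram is a line, possibly infinite or reduced
to a point, or a cycle. Each \emph{node} $i$ carries an indecomposable
projective $P_i$ and a degree $|i|$. The edges are called
\emph{(homotopy) letters}. A letter is oriented, say from $i$ to $i'$
with $|i'|=|i|+1$, and carries a non-stationary non-zero path
$P_i\to P_{i'}$. Two letters meeting at a node are subject to three
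rules:
\begin{itemize}
\item if one enters and the other leaves, then their composite is zero;
\item if both leave, then their first arrows differ;
\item if both enter, then their last arrows differ.
\end{itemize}
A line is a \emph{homotopy string}. Each infinite tail is required to
consist eventually of single arrows running round a cycle with full
relations, with degrees tending to $-\infty$. We use this only to know
that the complex below lies in $\sD$. A cycle which is not a proper
power is a \emph{homotopy band}.

Each letter $e$ has a coefficient $\lambda_e\in\kk^*$. All coefficients
are $1$, except that one letter of a band, chosen independently of
shifts, carries a parameter $\lambda$. The \emph{string complex} or
\emph{one-dimensional band complex} of the diagram has a summand $P_i$ in
degree $|i|$ for each node. Its differential is the sum of the letters,
multiplied by their coefficients. The \emph{$r$-dimensional band complex}
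is obtained by replacing $P_i$ by $P_i^r$, the coefficient $1$ by the
identity matrix, and $\lambda$ by the Jordan block $J_r(\lambda)$.

\begin{theorem}[{\cite[Theorem 3]{BM}}]\label{thm:BM}
Take homotopy strings up to inversion, and homotopy bands up to rotation
and inversion. The resulting string complexes and band complexes, for
$\lambda\in\kk^*$ and $r\ge1$, list the indecomposable objects of $\sD$
up to isomorphism without repetition.
\end{theorem}

We need this theorem only to express the number $\theta$ of
Theorem~\ref{thm:B} in terms of isomorphisms.

\subsection{Sides}

A \emph{side} of a node $i$ is a pair $(i,s)$, where $s$ is one of the
two places over $P_i$. A letter $e$ from $i$ to $i'$ with path $p_{ab}$
\emph{occupies} the sides $(i,a)$ and $(i',b)$. We write $e=(a,b)$,
leaving the nodes implicit. By Lemma~\ref{lem:places}, the three rules
above amount to one:
\begin{center}
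\emph{no side is occupied by two letters.}
\end{center}
Unoccupied sides occur only at the ends of strings.

\begin{runningexample}
Let $\Lambda$ have two arrows, $\varepsilon\colon P\to P$ and
$\alpha\colon P\to P'$, and the relation $\varepsilon^2=0$. The maximal
path $\varepsilon\alpha$ has places $0<1<2$. The places $0$ and $1$ lie
over $P$, while $2$ and an added place $2'$ lie over $P'$. The possible
letters are $\varepsilon=(0,1)$, $\alpha=(1,2)$ and
$\varepsilon\alpha=(0,2)$.
\end{runningexample}

\section{Morphisms between string and band complexes}\label{sec:maps}

Fix $X$ and $Y$ as in Theorem~\ref{thm:A}, with differentials
$\partial_X$ and $\partial_Y$. We recall the maps of \cite[\S3]{ALP} and
express their definitions in terms of places. A \emph{component} is a
non-zero path $P_i\to P_j$ from a node $i$ of $X$ to a node $j$ of $Y$.
Its \emph{degree} is $|j|-|i|$. A \emph{map of degree $n$} is a chain map
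$X\to\Sigma^nY$.

\begin{convention}\label{con:empty}
To each unoccupied side $(i,a)$ of $X$ we attach an \emph{empty letter}
$(a,+\infty)$ leaving $i$. To each unoccupied side $(j,d)$ of $Y$ we
attach an empty letter $(-\infty,d)$ entering $j$. Empty letters
contribute nothing to the differentials. Now every side is occupied by
exactly one letter.

From here on, $e=(a,b)$ is a letter of $X$ and $f=(c,d)$ is a letter of
$Y$, either of which may be empty. For $s\in\{a,b\}$ and $t\in\{c,d\}$
with $s<t$, we write $\cp st$ for the component $p_{st}$ from the node at
the $s$-end of $e$ to the node at the $t$-end of $f$. Note that $s<t$
rules out both $s=+\infty$ and $t=-\infty$.
\end{convention}

\subsection{Single and double maps}

A \emph{single map} is a map consisting of one non-stationary component
$p\colon P_i\to P_j$. It is \emph{singleton} if every non-empty letter
leaving $i$ with the same first arrow as $p$ has the form $pp_R$, and
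every non-empty letter entering $j$ with the same last arrow as $p$ has
the form $p_Lp$, where $p_L$ and $p_R$ are non-stationary.

A \emph{double map} consists of two non-stationary components $g$ and
$g'$ which, suitably scaled, form a commutative square with a letter of
$X$ and a letter of $Y$, with non-zero composite. It is \emph{singleton}
if these letters are $gq$ and $qg'$ for a non-stationary path $q$.

Consider the following conditions on a pair $(e,f)$, and the associated
maps $z_{e,f}$:
\[
\begin{array}{lll}
\cond{S}&c\le a<d\le b,\qquad&z_{e,f}=\cp ad;\\[3pt]
\cond{D}&a<c\le b<d,\qquad&z_{e,f}=\cp ac+\kappa\cp bd.
\end{array}
\]
Here $\kappa\in\kk^*$ is the scalar which makes the square commute.

\emph{The singleton maps are the $z_{e,f}$ for which all the inequalities
in \cond{S} or \cond{D} are strict.} Indeed, by \eqref{eq:mult} a
component $p_{st}\colon P_i\to P_j$ is a map exactly when the letter $e$
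at $(i,s)$ leaves $i$ and the letter $f$ at $(j,t)$ enters $j$. The
component is then $\cp ad$, and the singleton condition reads $d<b$ and
$c<a$. For a double map, the condition reads $g=p_{ac}$, $q=p_{cb}$ and
$g'=p_{bd}$.

\subsection{Graph maps and quasi-graph maps}

A \emph{match} is a pair $m=(i,j)$ of nodes of $X$ and $Y$ with
$P_i=P_j$. It has degree $|j|-|i|$, and we write $1_m$ for its identity
component. A match has two \emph{sides}, one for each place $s$ over
$P_i$. The letters $e$ and $f$ occupying $(i,s)$ and $(j,s)$ have $s$ as
a common end. Conversely, each equality between an end of a letter of $X$
and an end of a letter of $Y$ arises from exactly one side of one match.
Since $a<b$ and $c<d$, the possibilities are as follows.

\begin{center}
\begin{tabular}{lll}
\toprule
\cond{C}&$a=c$ and $b=d$&$e$ and $f$ carry the same path\\
\midrule
\cond{G1}&$a=c$, $b<d$; \ or \ $b=d$, $a<c$
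 &a non-stationary path completes the square\\
\cond{G2}&$a=d$&$e$ leaves $i$ and $f$ enters $j$\\
\midrule
\cond{Q1}&$a=c$, $d<b$; \ or \ $b=d$, $c<a$
 &no path completes the square\\
\cond{Q2}&$b=c$&$e$ enters $i$ and $f$ leaves $j$\\
\bottomrule
\end{tabular}
\end{center}

A pair of type \cond{C} is a \emph{common letter}. It joins two matches
of the same degree. A pair of any other type belongs to just one side of
one match. We call that side a \emph{closed endpoint} in cases \cond{G1}
and \cond{G2}, and an \emph{open endpoint} in cases \cond{Q1} and
\cond{Q2}. Conditions \cond{G1} and \cond{G2} are the endpoint conditions
(LG1)/(RG1) and (LG2)/(RG2) of \cite{ALP}.

\begin{remark}\label{rem:list}
Condition \cond{S} with an equality is \cond{C} or \cond{Q1}, and
condition \cond{D} with an equality is \cond{Q2}. Hence the pairs
satisfying \cond{S} or \cond{D} are precisely those of the singleton
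maps, the common letters and the open endpoints.
\end{remark}

An \emph{overlap} is a connected component of the graph whose vertices
are the matches and whose edges are the common letters. In other words,
it is a maximal common substring, which may wind round a band several
times. Since a match has two sides, an overlap is a line or a cycle. A
cycle is \emph{balanced} if the product of the scalars
$(\lambda_f/\lambda_e)^{\pm1}$ round it is $1$, where the exponent is $+1$
for the letters traversed forwards and $-1$ for the others.

\begin{definition}\label{def:graph}
An overlap which is a line without open endpoints, or a balanced cycle,
defines a \emph{graph map}. This consists of a non-zero multiple of $1_m$
for each match $m$ of the overlap, together with a multiple of $\cp bd$
or $\cp ac$ at each endpoint of type \cond{G1}. The scalars are fixed, up
to a common factor, by requiring the squares to commute. We choose one
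normalisation for each such overlap.
\end{definition}

\begin{definition}\label{def:quasi}
An overlap of degree $n$ which is a line with two open endpoints, or a
balanced cycle, is a \emph{quasi-graph map} from $X$ to $\Sigma^nY$. Its
\emph{representatives} are the maps $z_{e,f}$ of its common letters and
endpoints. They have degree $n+1$.
\end{definition}

Thus a representative is the single map given by a common letter, the
single map given by the path of $f$ or of $e$ in case \cond{Q1}, or the
double map given by both paths in case \cond{Q2}. These are the
representatives of \cite[Definition 3.12]{ALP}.

\begin{remarks}\label{rem:conventions}
Our definitions make explicit some conventions with which the diagrams
of \cite{ALP} have to be read.
\begin{enumerate}[label=(\arabic*)]
\item In the diagrams of singleton single maps in
\cite[Definition 3.7]{ALP}, the letters drawn without orientation must
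not occupy the sides used by $p$; compare \cite[\S1.4.2]{CPS}. Otherwise
the null-homotopic map $p$ from $(P\xrightarrow{p}P')$ to a stalk complex
$P'$ would qualify.
\item If an overlap contains a letter, then the letters facing each other
at an endpoint automatically occupy the same place. If it consists of one
match, we align the words so that this still holds. The graph maps are
unaffected: (LG1) or (RG1) forces our alignment, and (LG2) and (RG2)
together hold for both alignments or for neither. For quasi-graph maps
the convention is necessary. Take
$X=(P'\xleftarrow{p}P\xrightarrow{q}P'')$ over a quiver of type $A_3$.
Aligning $X$ with its reverse at $P$ violates all the endpoint
conditions, although $\Hom_\sD(X,\Sigma X)=0$.
\item An infinite tail of an overlap imposes no condition on a graph map
and never belongs to a quasi-graph map, as in \cite[\S1.4.4]{CPS}.
\item\label{item:cycle} A cyclic overlap forces $X$ and $Y$ to come from
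bands with the same periodic word, of which each band is a minimal
period. Moreover, a band has no non-trivial symmetry: a rotation would
make it a proper power, and a reflection would reverse a letter or
exchange the sides of a node. So there is exactly one cyclic overlap if
the bands agree up to shift, and none otherwise. It runs once round the
band, and is balanced exactly when the two parameters agree. This is the
exceptional case in \cite[Remarks 3.14]{ALP} and \cite[\S1.2]{CPS2}.
\end{enumerate}
\end{remarks}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Choose any one representative of each quasi-graph map from $X$ to
$\Sigma^{-1}Y$. Together with the graph maps, the singleton single maps
and the singleton double maps of degree $0$, these form a basis of
$\Hom_\sD(X,Y)$.
\end{theorem}

\begin{example}
In the Running Example, take $X=(P\xrightarrow{\varepsilon}P)$ and
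$Y=(P\xrightarrow{\varepsilon\alpha}P')$, both in degrees $0$ and $1$. The
empty letter $(-\infty,2')$ of $Y$ plays no role, and the other pairs are
as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
&$e=(0,1)$&$e=(1,+\infty)$&$e=(0,+\infty)$\\
\midrule
$f=(0,2)$&\cond{G1}&singleton $\alpha$&\cond{Q1}\\
$f=(-\infty,1)$&\cond{Q1}&\cond{G2}&singleton $\varepsilon$\\
\bottomrule
\end{tabular}
\end{center}
The match of degree $0$ has two closed endpoints and gives the graph map
$(1,\alpha)$. The match of degree $-1$ has two open endpoints, with
representatives $\varepsilon$ and $\varepsilon\alpha$. The singleton maps
have degrees $1$ and $-1$. Thus $\dim\Hom_\sD(X,Y)=2$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

Let $E$ be the Hom complex, so that $\Hom_\sD(X,Y)=H^0(E)$, where
\[
E^n=\prod_{l}\Hom_\Lambda(X^l,Y^{l+n}),\qquad
\partial h=h\,\partial_Y-(-1)^n\partial_X\,h .
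\]
An element of $E^n$ is an arbitrary, possibly infinite, linear
combination of components of degree $n$. Let $R\subseteq E$ consist of
the combinations of non-stationary components. Then
$\partial E\subseteq R$. Hence $R$ is a subcomplex, and $T=E/R$ has zero
differential and one coordinate for each match. The long exact sequence,
with connecting maps $\delta^n\colon T^n\to H^{n+1}(R)$, gives
\begin{equation}\label{eq:ses}
0\longrightarrow\coker\delta^{-1}\longrightarrow\Hom_\sD(X,Y)
\longrightarrow\ker\delta^0\longrightarrow0 .
\end{equation}
We compute $H^*(R)$, then $\delta$, and then its kernel and cokernel.

\subsection{Pairs of letters}

Let $R_{e,f}$ be the span of the components $\cp st$ of the pair $(e,f)$.

\begin{lemma}\label{lem:block}
As a complex, $R=\prod_{e,f}R_{e,f}$. The cohomology of $R_{e,f}$ has
basis $z_{e,f}$ if \cond{S} or \cond{D} holds, and is zero otherwise.
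\end{lemma}

\begin{proof}
A component $p_{st}\colon P_i\to P_j$ belongs to exactly one pair, namely
the letters occupying $(i,s)$ and $(j,t)$. By \eqref{eq:mult}, no other
letter composes non-trivially with it. Thus $\partial$ can only replace
$b$ by $a$, or $c$ by $d$, and $R_{e,f}$ is the subcomplex
\begin{equation}\label{eq:block}
\kk\cp bc\longrightarrow\kk\cp ac\oplus\kk\cp bd\longrightarrow\kk\cp ad .
\end{equation}
The term $\cp st$ is present exactly when $s<t$. Each of the four matrix
entries is $\pm\lambda_e$ or $\lambda_f$, and so is invertible, whenever
its source is present.

Any term being present forces $a<d$, so assume this. Then $a,b,c,d$ are
pairwise comparable. If $b<c$, all four terms are present and the complex
is exact. Otherwise the left term is absent, and we count the middle
terms. If there is none, we are in case \cond{S} and only $\cp ad$
remains. If there is one, it maps isomorphically onto the right term. If
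there are two, we are in case \cond{D}, and they map onto the right term
with kernel $\kk z_{e,f}$.
\end{proof}

By Remark~\ref{rem:list}, $H^*(R)$ therefore has one coordinate for each
singleton map, each common letter and each open endpoint.

\begin{lemma}\label{lem:delta}
For a match $m$, the class $\delta(1_m)$ is a linear combination, with all
coefficients non-zero, of the $z_{e,f}$ of the common letters and open
endpoints at $m$.
\end{lemma}

\begin{proof}
Let $m=(i,j)$ have degree $n$. The terms of $\partial1_m$ come from the
letters of $Y$ leaving $j$ and the letters of $X$ entering $i$. So the
side of $m$ with place $s$ and letters $(e,f)$ contributes the following
element of $R_{e,f}$:
\begin{equation}\label{eq:sides}
\begin{cases}
\lambda_f\cp ad&\text{if }s=a=c,\\
-(-1)^n\lambda_e\cp ad&\text{if }s=b=d,\\
\lambda_f\cp bd-(-1)^n\lambda_e\cp ac&\text{if }s=b=c,\\
0&\text{if }s=a=d.
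\end{cases}
\end{equation}
At a common letter or an open endpoint, this is a non-zero multiple of
$z_{e,f}$. At a closed endpoint, $R_{e,f}$ is exact by
Lemma~\ref{lem:block} and Remark~\ref{rem:list}.
\end{proof}

\subsection{Overlaps}

By Lemma~\ref{lem:delta}, the singleton coordinates of $\delta$ vanish,
and the rest of $\delta$ is the product over all overlaps $O$ of maps
\[
\delta_O\colon\prod_{m\in O}\kk1_m\longrightarrow\prod_{(e,f)}\kk z_{e,f},
\]
where $(e,f)$ runs through the common letters and open endpoints of $O$.

\begin{lemma}\label{lem:overlap}
Let $O$ be an overlap.
\begin{enumerate}[label=(\arabic*)]
\item If $O$ defines a graph map, then the image of this map in $T$ is a
basis of $\ker\delta_O$. Otherwise $\ker\delta_O=0$.
\item If $O$ is a quasi-graph map, then any one of its representatives is
a basis of $\coker\delta_O$. Otherwise $\coker\delta_O=0$.
\end{enumerate}
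\end{lemma}

\begin{proof}
Let $O$ have degree $n$, and regard $\delta_O(x)=y$ as a system of
equations for $x=(x_m)$. By \eqref{eq:sides}, a common letter from $m$ to
$m'$ gives the equation
\begin{equation}\label{eq:edge}
x_m\lambda_f-(-1)^n\lambda_ex_{m'}=y_{e,f},
\end{equation}
and an open endpoint at $m$ gives an equation prescribing $x_m$.

Suppose that $O$ is a line, finite or infinite. Given the value of $x$ at
any one match, the equations \eqref{eq:edge} have a unique solution,
found by working outwards. So if there is no open endpoint, $\delta_O$ is
surjective with one-dimensional kernel. If there is exactly one,
$\delta_O$ is bijective. If there are two, delete the equation belonging
to any chosen representative $z$. What remains is the system of one or
two lines, each with exactly one open endpoint, and so is uniquely
solvable. Hence $\delta_O$ is injective and $\kk z$ is a complement to
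its image.

Suppose that $O$ is a cycle, and delete the equation belonging to any
chosen $z=z_{e,f}$. What remains is the system of a line without open
endpoints. It is always solvable, and its homogeneous solutions form a
one-dimensional space $K$. So $\delta_O$ has the same kernel and cokernel
as its restriction $K\to\kk z$. This restriction is zero exactly when the
factors $(-1)^n(\lambda_f/\lambda_e)^{\pm1}$ round the cycle multiply to
$1$, and is bijective otherwise. Each letter changes the degree of a node
by one, so the cycle has even length and the signs cancel. The condition
therefore says that $O$ is balanced.

Finally, let $0\ne x\in\ker\delta_O$, so that every $x_m$ is non-zero. By
\eqref{eq:sides} and \eqref{eq:edge}, the boundary of $\sum x_m1_m$ in $E$
consists only of a multiple of $\cp ad$ at each endpoint of type
\cond{G1}. By \eqref{eq:block}, a multiple of $\cp bd$ or $\cp ac$ cancels
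it. The resulting cocycle is the graph map of
Definition~\ref{def:graph}, and its image in $T$ is $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:overlap}, $\ker\delta^0$ is a product of
one-dimensional spaces spanned by the images of the graph maps of degree
$0$. Likewise, $\coker\delta^{-1}$ is a product of one-dimensional spaces
spanned by the singleton maps of degree $0$ and the chosen
representatives of the quasi-graph maps of degree $-1$. Both products are
finite, because $\Hom_\sD(X,Y)$ is finite-dimensional. The theorem now
follows from \eqref{eq:ses}.
\end{proof}

\section{Higher-dimensional band complexes}\label{sec:bands}

Passing from $X$ and $Y$ to $X_r$ and $Y_{r'}$ leaves the nodes, letters
and overlaps unchanged. Only the coefficients are affected.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Each component now has its coefficient in the space $M$ of $r\times r'$
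matrices. The invertible matrices $\lambda_e$ and $\lambda_f$ act on $M$
from the left and from the right, respectively. Except in the case of a
cycle, Section~\ref{sec:proof} used only that these two actions are
bijective and commute. It therefore applies with $M$ in place of $\kk$.
In case \cond{D}, the cohomology of \eqref{eq:block} is identified with
$M$ through the coefficient of $\cp ac$. Consequently, each basis element
in Theorem~\ref{thm:main} which does not come from a cycle contributes
$\dim M=rr'$ to the outer terms of \eqref{eq:ses}, and the other lines
contribute nothing.

By Remarks~\ref{rem:conventions}\ref{item:cycle} there is at most one
cycle. If it exists, then $X$ and $Y$ come from the same band up to
shift, with parameters $\lambda$ and $\mu$, say. Delete the equation of
the letter carrying the parameters. By \eqref{eq:edge}, the restriction
in the proof of Lemma~\ref{lem:overlap} becomes
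\[
M\longrightarrow M,\qquad x\longmapsto xJ_{r'}(\mu)-J_r(\lambda)x .
\]
Its kernel is the space of $\kk[t]$-linear maps
$\kk[t]/(t-\lambda)^r\to\kk[t]/(t-\mu)^{r'}$. So its kernel and cokernel
both have dimension $\min\{r,r'\}$ if $\lambda=\mu$, and both vanish
otherwise. The kernel enters \eqref{eq:ses} when the cycle has degree
$0$, and the cokernel when it has degree $-1$. By Theorem~\ref{thm:BM},
there is a balanced cycle of degree $n$ exactly when $X$ is a band
complex and $X\cong\Sigma^nY$. Cycles therefore contribute $\theta$ to
$\dim\Hom(X,Y)$ and $\theta\min\{r,r'\}$ to $\dim\Hom(X_r,Y_{r'})$, which
gives the formula.
\end{proof}

\end{document}
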